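\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{AlgDef}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{On the optimal rate of approximation of Koopman spectra by permutations}
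\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a permutation of $q$ cells can reproduce the Koopman spectral measures of a measure-preserving map. On a compact metric space of covering exponent $m>1$, for any measurable map and any nonatomic invariant measure, one permutation approximates the spectral measures of all Lipschitz observables with bounded-Lipschitz error $\mathcal{O}((\log q/q)^{1/(m+1)})$. For the cubical grid on the $m$-torus, $m\geq2$, this is the exact worst-case order over volume-preserving diffeomorphisms, including the logarithm. The exponent remains optimal among maps with Lipschitz constant $2$. By contrast, periodic approximations that match only one step of the dynamics can converge as slowly as $1/\log q$, even for Arnold's cat map.
\end{abstract}

\maketitle

\section{Introduction}
The spectral measures of the Koopman operator describe how an observable splits into oscillating and irregular components. To compute them, Govindarajan, Mohr, Chandrasekaran and Mezi\'c \cite{GMCM} replace the map by a permutation of $q$ cells of equal measure, following the periodic approximations of Halmos \cite{Halmos} and Lax \cite{Lax}. The discrete operator is then unitary, positive and multiplicative, and the FFT diagonalizes it. Their main theorem says that smoothed spectral projections and densities converge, provided that the map is a continuous automorphism and the invariant measure is absolutely continuous with full support. They leave open both the rate of convergence and the case of singular measures.

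Rates are known for other discretizations. Spectral measures can be recovered from correlations or resolvents \cite{KPM,CT}. Colbrook's mpEDMD \cite{mpEDMD} has Wasserstein error $\mathcal{O}(\log N/N)$, in the large-data limit, for an observable whose first $N$ iterates lie in the dictionary. These approximations are not permutations. Multiplicativity is enforced in the algorithm of Boull\'e and Colbrook \cite{BC}, and qualitative approximation by permutations is available in great generality \cite{Halmos,GGH}. Recently Slipantschuk, Herwig, Junge and Koltai \cite{SHJK} gave sharp comparisons between errors in correlations and Wasserstein errors in spectral measures. They also showed that weak convergence of automorphisms is equivalent to convergence of all spectral measures. We know of no earlier polynomial rate for permutation approximations of general maps, and of no lower bound valid for all permutations.

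The difficulty is that a frequency resolution $\eps$ requires correlations up to time $1/\eps$, while a rounded chaotic orbit follows the true one only for a time of order $\log q$. We avoid this by assembling the permutation from long exact orbit segments, as in a Rokhlin tower, and rounding only at the end.

\subsection{Contributions} Put
\[
\eps_q:=\left(\frac{\log q}{q}\right)^{1/(m+1)}.
\]
We construct a permutation whose spectral error is $\mathcal{O}(\eps_q)$, uniformly over Lipschitz observables (Theorem~\ref{thm:upper}). The map need not be continuous or invertible, and the measure may be singular. For homeomorphisms of the torus, the permutation can be taken to be a periodic approximation in the sense of \cite{GMCM} (Theorem~\ref{thm:uniform}).

We then prove that on $\T^m$, $m\ge 2$, no choice of permutation improves on $\eps_q$ in the worst case (Theorem~\ref{thm:lower}). For maps with a fixed Lipschitz bound we obtain the same exponent, up to logarithmic factors. Along the way we show that, for bi-Lipschitz maps, $1/\log q$ is the exact worst-case rate both for the one-step scheme of \cite{GMCM} and for the spectral projections of any scheme on the grid.

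\subsection{Paper outline} Part~1 treats general spaces. Section~\ref{sec:problem} defines the error, Section~\ref{sec:disc} constructs the permutation, and Section~\ref{sec:conv} proves the rate. Part~2 treats the torus. Section~\ref{sec:periodic} compares the construction with periodic approximations, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:concl} lists what remains open.

\part{Theory: A permutation approximation with a polynomial rate}

\section{Problem formulation}\label{sec:problem}
Let $(X,d)$ be a compact metric space of diameter at most $1$. Assume that, for some real $m>1$ and some $K\ge1$,
\begin{equation}\label{eq:cover}
X\text{ is covered by at most }Kr^{-m}\text{ closed balls of radius }r,\qquad 0<r\le1 .
\end{equation}
After rescaling, this includes every compact subset of $\mathbb{R}^m$, $m\ge2$, and every compact set of upper box dimension less than $m$. Constants $c,C>0$ depend only on $m$ and $K$ unless stated otherwise.

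Let $\mu$ be a Borel probability measure, let $T:X\to X$ be a Borel map preserving $\mu$, and let $\K g=g\circ T$ on $L^2(\mu)$. The \emph{spectral measure} $\nu_g$ is the positive measure on $\mathbb{R}/2\pi\Z$ with
\[
\int e^{ik\theta}\dd\nu_g=\langle \K^kg,g\rangle=\int (g\circ T^k)\,\bar g\dd\mu,\qquad k\ge0 .
\]

Let $\mathcal{P}$ be a partition into $q$ Borel cells of measure $1/q$, with mean diameter $h=\frac1q\sum_{p\in\mathcal{P}}\diam p$. Let $\W$ be the operator that averages over each cell. A permutation $\tau$ of $\mathcal{P}$ acts on step functions by $\K_\tau f=f\circ\tau$. We write $\nu^\tau_g$ for the spectral measure of $\W g$ under $\K_\tau$. This is the discretization of \cite{GMCM}.

Let $\G$ be the class of $g:X\to\mathbb{C}$ with $|g|\le1$ and $\Lip g\le1$. Let $\F$ be the class of real functions $\varphi$ on $\mathbb{R}/2\pi\Z$ with $|\varphi|\le1$ and $\Lip\varphi\le1$. The \emph{spectral error} is
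\[
\Err(T,\tau):=\sup_{g\in\G}\,\sup_{\varphi\in\F}\left|\int\varphi\dd\nu_g-\int\varphi\dd\nu_g^\tau\right| .
\]
The inner supremum is the bounded-Lipschitz distance. For measures of equal mass it is within a factor $2$ of the Wasserstein distance $W_1$.

Testing with $\cos(k\theta)/k$ and $\sin(k\theta)/k$ and polarizing gives
\begin{equation}\label{eq:corr}
|\langle\K^kf,g\rangle-\langle\K_\tau^k\W f,\W g\rangle|\le 8k\,\Err(T,\tau),\qquad f,g\in\G,\ k\ge1 .
\end{equation}
We also use Jackson's theorem \cite[Ch.~7]{DL}. For $\varphi\in\F$ and $N\ge1$, convolution with a positive kernel gives a trigonometric polynomial $\varphi_N\in\F$ of degree less than $N$ such that
\begin{equation}\label{eq:jackson}
\|\varphi-\varphi_N\|_\infty\le C/N,\qquad \sum_k(|k|+2)^2|\widehat{\varphi_N}(k)|^2\le C .
\end{equation}
The second bound is Parseval's identity for $\varphi_N$ and its derivative.

\section{The proposed discretization}\label{sec:disc}

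\begin{theorem}[Rate of spectral convergence]\label{thm:upper}
For all $\mu$, $T$ and $\mathcal{P}$ as above, with $q\ge2$, there is a permutation $\tau$ of $\mathcal{P}$ such that
\[
\Err(T,\tau)\le C\,(h+\eps_q).
\]
\end{theorem}

\begin{remark}
If $\mu$ is nonatomic, then for every $q$ there is a partition with $h\le Cq^{-1/(m+1)}$, so the error is $\mathcal{O}(\eps_q)$. Indeed, split $X$ into at most $Kr^{-m}$ pieces of diameter at most $2r$. Cut as many cells as possible out of each piece, and divide the remainder arbitrarily. This gives $h\le2r+Kr^{-m}/q$. Take $r=q^{-1/(m+1)}$.
\end{remark}

The proof is given in Section~\ref{sec:conv}. Since $\Err\le2$, we may assume that $q$ is large.

\subsection{Selecting the orbit segments}
Given a length $L\ge1$, attach to $x\in X$ the following measures on $X\times X$, each of mass at most one:
\[
\sigma_{-1}(x)=\delta_{(x,T^Lx)},\qquad \sigma_k(x)=\frac1L\sum_{t=0}^{L-1-k}\delta_{(T^tx,\,T^{t+k}x)}\quad(0\le k<L).
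\]
Let $\bar\sigma_k=\int\sigma_k(x)\dd\mu(x)$. For a signed measure $\lambda$ put $\|\lambda\|_*=\sup_{f,g\in\G}|\int f\otimes g\dd\lambda|$.

\begin{lemma}\label{lem:sample}
For all $L,M\ge1$ there are $x_1,\dots,x_M\in X$ such that the numbers $\Delta_k=\|\sum_i\sigma_k(x_i)-M\bar\sigma_k\|_*$ satisfy
\[
\sum_{k=-1}^{L-1}\frac{\Delta_k^2}{(k+2)^2}\le CM^{2-2/m}.
\]
\end{lemma}

We obtain the points by discrepancy rounding, in the spirit of the transference principle \cite{ABN}. The tool is the main theorem of Bansal, Dadush, Garg and Lovett \cite{BDGL}, in the following form. \emph{Given finitely many vectors $v_n$ of Euclidean norm at most $1$ and numbers $t_n\in[0,1]$, there are random $\xi_n\in\{0,1\}$ such that $Y=\sum(\xi_n-t_n)v_n$ satisfies $\EE e^{\langle\theta,Y\rangle}\le e^{5|\theta|^2}$ for all $\theta$.}

\begin{proof}
Fix an integer $J$ with $2^J\ge M$. For $0\le j\le J$ choose a $2^{-j}$-net with at most $K2^{jm}$ points. Let $r_J(x)$ be a nearest point to $x$ in the $J$th net. For $j<J$, let $r_j(x)$ be a nearest point to $r_{j+1}(x)$ in the $j$th net. Ties are broken by a fixed order. The fibers of $r_j$ form nested partitions $\mathcal{A}_j$. Every real $g\in\G$ is a sum $\sum_{j=0}^{J+1}u_j$, where
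\[
u_0=g\circ r_0,\qquad u_j=g\circ r_j-g\circ r_{j-1}\ \ (1\le j\le J),\qquad u_{J+1}=g-g\circ r_J .
\]
Here $|u_j|\le2^{1-j}$, and $u_j$ is constant on the elements of $\mathcal{A}_j$ for $j\le J$.

Let $\alpha=(m+1)/4$, so that $1/2<\alpha<m/2$. Define the real number $J_k\le J$ by $2^{mJ_k}=M(k+2)^{-\alpha}$. For a pair $(i,j)$ of levels write
\[
a=\min(i,j),\qquad b=\max(i,j),\qquad l=J_k-b-a/2 .
\]
We say that the pair is \emph{kept} at lag $k$ if $l\ge0$, and we then give it the weight
\[
w_{kij}=(k+2)^{-\alpha}(a+1)^{-1}(l+1)^{-1}.
\]
Let $\Phi(x)$ be the vector whose coordinates are the constant $1$ and the numbers $w_{kij}\,\sigma_k(x)(A\times B)$, for all kept pairs and all $A\in\mathcal{A}_i$, $B\in\mathcal{A}_j$. Since $\sum w_{kij}^2\le C$, we have $|\Phi(x)|\le C$.

The map $\Phi$ takes finitely many values. Hence $M\int\Phi\dd\mu=\sum_nt_n\Phi(y_n)$ for a finite list of points $y_n$, possibly repeated, and some $t_n\in[0,1]$. Apply the rounding theorem to a constant multiple of the vectors $\Phi(y_n)$. Put $I=\{n:\xi_n=1\}$ and $\lambda_k=\sum_{n\in I}\sigma_k(y_n)-M\bar\sigma_k$. The vector with coordinates $|I|-M$ and $w_{kij}\lambda_k(A\times B)$ is then subgaussian with a constant parameter.

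For a kept pair, let $Z_{kij}$ be the maximum of $|\sum_{A,B}s_As'_B\lambda_k(A\times B)|$ over all signs $s_A,s'_B$. There are at most $\exp(C2^{bm})$ choices, and each array $(s_As'_B)$ has Euclidean norm at most $C2^{(a+b)m/2}$. The maximal inequality for subgaussian variables gives
\[
2^{-a-b}(\EE Z_{kij}^2)^{1/2}\le Cw_{kij}^{-1}2^{a(m/2-1)+b(m-1)}=Cw_{kij}^{-1}\,2^{(m-1)J_k}\,2^{-a/2-(m-1)l}.
\]
As $m>1$, the sum over the kept pairs is at most $C(k+2)^\alpha2^{(m-1)J_k}=CM2^{-J_k}$. For the other pairs, $\sum2^{-a-b}\le C2^{-J_k}$, and $\lambda_k$ has total variation at most $|I|+M$. Expanding the real and imaginary parts of $f$ and $g$ into levels, we obtain
\[
(\EE\|\lambda_k\|_*^2)^{1/2}\le CM2^{-J_k}=CM^{1-1/m}(k+2)^{\alpha/m}.
\]
Since $2\alpha/m<1$, some outcome satisfies
\[
(|I|-M)^2+\sum_k\frac{\|\lambda_k\|_*^2}{(k+2)^2}\le CM^{2-2/m}.
\]
Add or delete points to leave exactly $M$. This changes each $\|\lambda_k\|_*$ by at most $\big||I|-M\big|$.
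\end{proof}

\begin{remark}
For $m>2$, independent $\mu$-distributed points satisfy the lemma in expectation. Hoeffding's inequality gives $(\EE Z_{kij}^2)^{1/2}\le CM^{1/2}2^{bm/2}$, and one keeps all pairs with $2^{bm}\le M$.
\end{remark}

\subsection{The discretization procedure}
Put $M=\lceil\eps_q^{-m}\rceil$ and $L=\lfloor q/M\rfloor$, so that $L\asymp(\log q)/\eps_q$.

\begin{AlgDef}\label{alg}
Write $q=L_1+\dots+L_M$ with $L_i\in\{L,L+1\}$.
\begin{enumerate}[1.]
\item Choose $x_1,\dots,x_M$ by applying Lemma~\ref{lem:sample} separately to the segments of length $L$ and to those of length $L+1$.
\item Form the $q$ \emph{slots} $s=(i,t)$, $0\le t<L_i$, carrying the points $a_s=T^tx_i$. The successor of $(i,t)$ is $(i,t+1)$, except at the end of a segment. Link the last slots to the first slots by any bijection, and call these $M$ links the \emph{junctions}.
\item Choose a point $z_p$ in each cell, and a bijection $s\mapsto p(s)$ from slots to cells with
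\begin{equation}\label{eq:match}
\frac1q\sum_sd(a_s,z_{p(s)})\le C(h+\eps_q).
\end{equation}
\item Let $\tau$ send the cell of each slot to the cell of its successor.
\end{enumerate}
\end{AlgDef}

Step 3 is possible for the following reason. By the term $k=0$ of Lemma~\ref{lem:sample} and Kantorovich duality, the empirical measure of the $a_s$ is within $W_1$-distance $CM^{-1/m}\le C\eps_q$ of $\mu$. That of the $z_p$ is within $h$ of $\mu$. By Birkhoff's theorem, some optimal coupling of the two is a bijection.

\section{Spectral convergence}\label{sec:conv}
We first bound the effect of one junction.

\begin{lemma}\label{lem:junction}
Let $\varphi\in\F$, let $N$ be a power of $2$, and let $|u_t|\le1$ for $t\in\Z$. Then
\[
\Big|\sum_{s<0\le t}\widehat{\varphi_N}(t-s)\,u_t\bar u_s\Big|\le C\log(2N).
\]
\end{lemma}
\begin{proof}
Write $\varphi_N$ as the constant $\varphi_1$, which contributes nothing, plus the differences $\psi_j=\varphi_{2^j}-\varphi_{2^{j-1}}$. The Toeplitz matrix $(\widehat{\psi_j}(t-s))$ has norm at most $\|\psi_j\|_\infty\le C2^{-j}$. Only indices with $|s|,|t|\le2^j$ contribute to its sum. Hence each $\psi_j$ contributes at most $C$.
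\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\tau$ be given by Algorithm~\ref{alg}. Fix $g\in\G$, and put $c_k=\langle\K^kg,g\rangle$ and $c_k^\tau=\langle\K_\tau^k\W g,\W g\rangle$. Thus $c_k^\tau$ is an average over pairs consisting of a slot and its $k$th successor.

The value of $\W g$ on $p(s)$ differs from $g(a_s)$ by at most $d(a_s,z_{p(s)})+\diam p(s)$. By \eqref{eq:match}, replacing the former by the latter changes every $c_k^\tau$ by at most $C(h+\eps_q)$.

Let $0\le k<L$. After this replacement, the pairs that cross no junction contribute $(1-Mk/q)c_k$, with an error of at most $2(\Delta_k+\Delta_k')/M$. Here $\Delta_k$ and $\Delta_k'$ belong to the two families of segments. Every other pair crosses exactly one junction. Put
\[
\beta_k(u)=\sum_{-k\le s<0}u_{s+k}\bar u_s .
\]
Let $u^{i}$ list the values of $g$ at the $L$ slots before and the $L$ slots after the $i$th junction. Let $u^x_t=g(T^{t+L}x)$ for $-L\le t<L$, so that $\int\beta_k(u^x)\dd\mu(x)=kc_k$. Then
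\begin{equation}\label{eq:split}
c_k^\tau-c_k=e_k+\frac1q\sum_{i=1}^M\beta_k(u^i)-\frac Mq\int\beta_k(u^x)\dd\mu(x),
\qquad \sum_{k<L}\frac{|e_k|^2}{(k+2)^2}\le C(h+\eps_q)^2 .
\end{equation}

Let $\varphi\in\F$, and let $N$ be the largest power of $2$ not exceeding $L$. By \eqref{eq:jackson},
\[
\int\varphi\dd(\nu_g^\tau-\nu_g)=\widehat{\varphi_N}(0)(c_0^\tau-c_0)+2\operatorname{Re}\sum_{k=1}^{N-1}\widehat{\varphi_N}(k)(c_k^\tau-c_k)+\mathcal{O}(1/L).
\]
Insert \eqref{eq:split}. By Cauchy--Schwarz and \eqref{eq:jackson}, the terms $e_k$ contribute at most $C(h+\eps_q)$. By Lemma~\ref{lem:junction}, the terms $\beta_k$ contribute at most $C(M/q)\log(2L)$. Finally, $M/q\le1/L$ and $\log(2L)/L\le C\eps_q$.
\end{proof}

The convergence statements of \cite[Section~6]{GMCM} now follow for these permutations, without continuity, absolute continuity or nested partitions. The qualitative argument is standard; compare \cite[Corollary~2.7]{SHJK}.

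\begin{corollary}[Densities and projections]
Let $\tau_n$ be given by Theorem~\ref{thm:upper} on partitions with $q_n\to\infty$ and $h_n\to0$.
\begin{enumerate}[(i)]
\item Let $\chi$ be a smooth kernel supported in $[-1,1]$, and let $\chi_\alpha=\alpha^{-1}\chi(\cdot/\alpha)$ for $0<\alpha\le1$. For all $g\in\G$,
\[
\|\chi_\alpha*\nu_g-\chi_\alpha*\nu_g^{\tau_n}\|_\infty\le C_\chi\,\alpha^{-2}(h_n+\eps_{q_n}).
\]
\item If $T$ is invertible, then $\|\varphi(\K)g-\varphi(\K_{\tau_n})\W_ng\|\to0$ for every $g\in L^2(\mu)$ and every continuous $\varphi$ on the circle.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), the translates of $\alpha^2\chi_\alpha/C_\chi$ lie in $\F$. For (ii), the span of $\G$ is dense in $L^2(\mu)$. By \eqref{eq:corr} and its analogue for $k=0$, the contractions $\K_{\tau_n}^k\W_n$ converge weakly to $\K^k$ for every $k\in\Z$. The limit is an isometry, so the convergence is strong. Now approximate $\varphi$ uniformly by trigonometric polynomials.
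\end{proof}

\part{Applications: The optimal rate on the $m$-torus}

From now on $m\ge2$ is an integer, and $X=\T^m$ carries the maximum metric and Lebesgue measure. The partition is the grid of $q=n^m$ cubes, and $z_p$ is the center of $p$. Thus $h=q^{-1/m}$, which is much smaller than $\eps_q$.

\section{Periodic approximations}\label{sec:periodic}

\begin{theorem}[Uniform approximation]\label{thm:uniform}
Let $T$ be a volume-preserving homeomorphism with modulus of continuity $\omega$, and put $\rho=\eps_q^{1/(m+1)}$. There is a permutation with $\Err(T,\tau)\le C\eps_q$ and
\begin{equation}\label{eq:uniform}
d(Tx,x')\le\omega(C\rho)+C\rho\qquad\text{for all }p\in\mathcal{P},\ x\in p,\ x'\in\tau(p).
\end{equation}
If $T$ is bi-Lipschitz, then in addition
\begin{equation}\label{eq:proj}
\|\varphi(\K)g-\varphi(\K_\tau)\W g\|\le C_T/\log q\qquad(\varphi\in\F,\ g\in\G).
\end{equation}
\end{theorem}

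By \eqref{eq:uniform} and the uniform continuity of $T^{\pm1}$, the Hausdorff distance between $T^k(p)$ and $\tau^k(p)$ tends to zero for each fixed $k\in\Z$, uniformly in $p$. So these permutations are periodic approximations in the sense of \cite[Theorem~4.1]{GMCM}. The proof needs matchings without long edges.

\begin{lemma}\label{lem:matching}
Suppose that two lists in $\T^m$ have the same length, and that both empirical measures are within $W_1$-distance $\delta$ of $\mu$. Then the lists can be matched with mean distance at most $8\delta$ and maximal distance at most $C\delta^{1/(m+1)}$.
\end{lemma}
\begin{proof}
Let $R=C_0\delta^{1/(m+1)}$. Choose a matching that minimizes the total cost, where a pair at distance $t$ costs $t+3(t-R)_+$. This cost lies between $t$ and $4t$, so the mean distance is at most $8\delta$. We show that no distance exceeds $2R$. We may assume $R\le1/4$.

Call a pair \emph{short} if its length is at most $R/8$. The fraction of other pairs is at most $64\delta/R$. Testing with $(R/8-d(\cdot,x))_+$ shows that every ball of radius $R/8$ contains at least a fraction $cR^m-8\delta/R$ of the second list. If $C_0$ is large, every such ball therefore contains the second point of a short pair.

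Suppose that a pair $(a,b)$ has length $\ell>2R$. Divide a geodesic from $a$ to $b$ into $k=\lceil2\ell/R\rceil$ equal pieces. Their length lies in $(R/4,R/2]$. Choose short pairs $(a_i,b_i)$ with $b_i$ within $R/8$ of the $i$th interior division point; these pairs are distinct. Rematch them as $(a,b_1),(a_1,b_2),\dots,(a_{k-1},b)$. Each new pair has length less than $R$, so together they cost at most $kR\le2\ell+R$. This is less than the cost $4\ell-3R$ of $(a,b)$ alone, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By the term $k=-1$ of Lemma~\ref{lem:sample}, the lists $(x_i)$ and $(T^{L_i}x_i)$ are both within $W_1$-distance $C\eps_q$ of $\mu$. Use Lemma~\ref{lem:matching} in Steps 2 and 3 of Algorithm~\ref{alg}. Then $Ta_s$ is within $C\rho$ of the point carried by the successor of $s$, and $a_s$ is within $C\rho$ of every point of $p(s)$. This gives \eqref{eq:uniform}.

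Let $\Lambda\ge2$ bound the Lipschitz constants of $T^{\pm1}$. Iterating \eqref{eq:uniform} gives $\|\K^kg-\K_\tau^k\W g\|\le C_T\Lambda^{|k|}\rho$ for all $k\in\Z$. By \eqref{eq:jackson}, the left side of \eqref{eq:proj} is at most $C/N+C_T\Lambda^N\rho$. Take $N$ to be a small multiple of $\log q$.
\end{proof}

\subsection{Arnold's cat map}
The last argument applies to every permutation with $T(p)\cap\tau(p)\ne\emptyset$ for all $p$, as in \cite[Lemma~4.2]{GMCM}. For bi-Lipschitz $T$, such permutations therefore satisfy \eqref{eq:proj}, and hence $\Err(T,\tau)\le C_T/\log q$. Both logarithmic bounds are sharp.

Let $T$ be given by $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on $\T^2$, and let $g=e^{2\pi ix_1}/2\pi$. Then $\K^kg$ has frequency $(F_{2k+1},F_{2k})$, where $F_j$ are the Fibonacci numbers, and $\nu_g$ is uniform.

Take the least $k\geq 1$ with $F_{2k+1}\ge n$. The cell averages of $\K^kg$ have modulus at most $\|g\|/\pi$. So for $\varphi=\cos(k\theta)/k$ or $\varphi=\sin(k\theta)/k$, the function $\varphi(\K)g$ is at distance at least $c/\log q$ from \emph{every} step function. No method on the grid can improve \eqref{eq:proj}.

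Next take $n=F_j$, and let $\tau$ act on the cell indices by $A$ modulo $n$. Then $\mu(T(p)\cap\tau(p))>0$ for all $p$. Modulo $F_j$ we have $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)^j\equiv F_{j-1}I$ and $F_{j-1}^2\equiv\pm1$. Hence $\tau^{2j}$ is the identity, as in \cite{DF}. The test function $\dist(\theta,\frac{\pi}{j}\Z)$ gives $\Err(T,\tau)\ge c/\log q$. On the same grid, Theorem~\ref{thm:uniform} achieves $C(\log q/q)^{1/3}$.

\section{Optimality of the rate}\label{sec:lower}
Let $\Err_q(T)=\min_\tau\Err(T,\tau)$, the minimum being over all permutations of the grid.

\begin{theorem}[Optimal rate]\label{thm:lower}
Let $m\ge2$.
\begin{enumerate}[(i)]
\item For all large $q=n^m$,
\[
c\,\eps_q\le\sup_T\Err_q(T)\le C\,\eps_q .
\]
The supremum may be taken over all volume-preserving maps of $\T^m$, or only over the $C^\infty$ volume-preserving diffeomorphisms.
\item For every positive sequence $\gamma_q\to0$ there is a single volume-preserving homeomorphism $T$ with $\limsup_q\Err_q(T)/(\gamma_q\eps_q)=\infty$.
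\item For all large $q=n^m$ there is a $C^\infty$ volume-preserving diffeomorphism with $\Lip T^{\pm1}\le2$ and
\[
\Err_q(T)\ge q^{-1/(m+1)}(\log q)^{-C}.
\]
\end{enumerate}
\end{theorem}

The idea is to make each orbit display its own fine position at a coarse scale. An accurate permutation must keep the display unchanged for a long time, so it must keep returning to one small box. A slow clock prevents it from closing a cycle, and the box runs out of cells.

\subsection{Two preliminary lemmas}
We identify cells with their centers. The letter $z$ denotes a uniformly random center, with law $\PP$, which $\tau$ preserves. A set has \emph{complexity at most $a$} if its boundary lies in a union of $a\ge1$ hyperplanes $\{x_i=\text{const}\}$.

\begin{lemma}\label{lem:trans}
Suppose that $\Err(T,\tau)\le\eta$ and $h\le\eta$. Let $A,B$ have complexities at most $a,b$, and let $A\subset T^{-k}B$ up to a null set, where $k\ge1$. Then
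\[
\PP(z\in A,\ \tau^kz\notin B)\le C(abk\eta)^{1/3}.
\]
If $A=T^{-k}B$ up to a null set, the same bound holds for $\PP(z\notin A,\ \tau^kz\in B)$.
\end{lemma}
\begin{proof}
Let $t=(abk\eta)^{1/3}$, and assume $t\le1$. The functions $g=\dist(\cdot,A^c)$ and $f=\dist(\cdot,B)$ lie in $\G$, and $\langle\K^kf,g\rangle=0$. By \eqref{eq:corr}, $\EE[g(z)f(\tau^kz)]\le8k\eta+2h\le10k\eta$.

The probability that $z$ is within $t/a$ of $\partial A$, or that $\tau^kz$ is within $t/b$ of $\partial B$, is at most $4t+(a+b)h\le6t$. On the rest of the event in question, $g(z)f(\tau^kz)\ge t^2/(ab)$. By Markov's inequality, this part has probability at most $10t$. For the last claim, pass to complements.
\end{proof}

The next lemma is a quantitative form of the classical exchange of adjacent cubes; compare \cite{BG}.

\begin{lemma}\label{lem:swap}
Let $\Theta_0$ permute the $k^m$ congruent subcubes of $[0,1]^m$ by translations, and let $\delta>0$ be small. There is a map $\Theta$ that equals $\Theta_0$ at all points at distance at least $\delta$ from the hyperplanes $\{x_i\in\frac1{2k}\Z\}$, and has the following form. It is a composition of at most $C_k$ time-one maps of smooth divergence-free fields, compactly supported in $(0,1)^m$, with Lipschitz constants at most $C_k/\delta$.
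\end{lemma}
\begin{proof}
On $[-1,1]^m$ put $\nu=(x_1^{2j}+x_2^{2j})^{1/2j}$ with $j=\lceil1/\delta\rceil$. Then $|\nabla\nu|\le C$ and $|D^2\nu|\le Cj/\nu$. The planar field $\nabla^\perp(\nu^2)$ is homogeneous of degree one and odd. All its nonzero orbits have the same period, namely the area of $\{\nu\le1\}$. After half a period, its flow is the half-turn $(x_1,x_2)\mapsto(-x_1,-x_2)$.

Multiply this field by a cutoff in $\nu$, equal to $1$ on $[\delta,1-\delta/2]$ and supported in $(0,1)$. Multiply also by a compactly supported cutoff in $x_3,\dots,x_m$, equal to $1$ on $[-1+\delta,1-\delta]^{m-2}$. The result is smooth and divergence-free, and its Lipschitz constant is at most $C/\delta$. It performs the half-turn whenever $\delta\le|x_i|\le1-\delta$ for all $i$.

By affine rescaling we can half-turn a subcube, or the union of two face-adjacent subcubes. A half-turn of such a union, followed by half-turns of its two cubes in the same plane, exchanges the cubes by translations. These exchanges generate all permutations. Each half-turn preserves the set of points in the statement.
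\end{proof}

\subsection{The exact order}

\begin{proposition}\label{prop:local}
Let $Q\subset\T^m$ be a cube of side at most $1/2$. There is $c_Q>0$ such that, for all large $q$, some volume-preserving bijection $T_Q$ of $Q$ has the following property. Every volume-preserving map $T$ that equals $T_Q$ on $Q$ satisfies $\Err_q(T)\ge c_Q\,\eps_q$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $Q$. Choose the integer $b$ for which $r:=2^{-20b}$ lies in $(2^{-20}\eps_q,\eps_q]$.

\smallskip\noindent\emph{Step 1: the map.} Let $N=20m+23$. Fix congruent half-open cubes $Q_0,\dots,Q_{N-1}$ in the interior of $Q$, with disjoint closures. Give each of them affine coordinates in $[0,1)^m$.

A point of $Q_0$ has the \emph{address} $y=(\lfloor x_i/r\rfloor)_{i\le m}$. Write $y_i=\sum_{j<20b}y_{i,j}2^j$ in binary, so that $j=0$ is the finest bit. The cubes $Q_s$ with $1\le s\le20m$ are \emph{label cubes}. They are indexed by the pairs $(i,j_0)$ with $1\le i\le m$ and $0\le j_0<20$. For these we put
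\[
p_s=2^b,\qquad e_s=0,\qquad \ell_s(y)=\sum_{l=0}^{b-1}y_{i,20l+j_0}\,2^{b-1-l}.
\]
Thus the finest bits of the address become the leading bits of the labels, and $y\mapsto(\ell_s(y))_s$ is a bijection. The remaining $22$ cubes are \emph{clock cubes}. For these, $e_s=1$, and the $p_s$ are distinct primes in $(2^b,2^{b+22})$, which exist by Bertrand's postulate. On each $Q_s$ with $s\ge1$, define $w_s=\lfloor p_sx_1\rfloor$ and $v_s=\lfloor p_sx_2\rfloor$ in $\Z/p_s\Z$.

Let $\Omega=\prod_{s\ge1}(\Z/p_s\Z)^2$. Let $S$ act on the $s$th factor by the twist or Anzai skew product
\begin{equation}\label{eq:rule}
(w,v)\mapsto(w+v,\ v+e_s).
\end{equation}
Each $\omega\in\Omega$ has an address, namely the one whose labels are its coordinates $v_s$, $s\le20m$. For $s\geq1$, cut each box $\{w_s=w,\ v_s=v\}$ of $Q_s$ into congruent slices in the $x_2$ direction. Use one slice $R_s(\omega)$ for each $\omega$ whose $s$th component is $(w,v)$. Likewise cut each address box of $Q_0$ into slices $R_0(\omega)$, one for each $\omega$ with that address. All slices have the same volume. Let $T_Q$ map
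\[
R_0(\omega)\to R_1(\omega)\to\dots\to R_{N-1}(\omega)\to R_0(S\omega)
\]
by maps that are affine and increasing in each coordinate. Let it fix the rest of $Q$.

Then $T^N$ translates $R_s(\omega)$ onto $R_s(S\omega)$. On $Q_s$, $s\ge1$, it therefore acts on $(w_s,v_s)$ by \eqref{eq:rule} and adds $v_s/p_s$ to $x_1$ modulo $1$. Since $e_s=0$ or $p_s$ is odd, $T^{Np_s}$ fixes the coordinate $x_1$ on $Q_s$.

Suppose now that $\Err(T,\tau)\le\eta:=\kappa r$, where $0<\kappa<1$. We derive a contradiction when $\kappa$ is a small constant and $q$ is large. Note that $h\le\eta$ for large $q$. The constants $C$ below do not depend on $\kappa$. Put $\beta=r^{1/6}$.

\smallskip\noindent\emph{Step 2: short times.} Fix $s\ge1$, and drop this index from $p,e,w,v$. Let $\Psi(t)$ be the probability that $z\in Q_s$ but the statement
\begin{equation}\label{eq:track}
\tau^{Nt}z\in Q_s\quad\text{and}\quad v(\tau^{Nt}z)=v(z)+te
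\end{equation}
fails. Since $\tau$ preserves $\PP$, we have $\Psi(t+t')\le\Psi(t)+\Psi(t')$.

Apply Lemma~\ref{lem:trans} to each of the $p^2$ boxes of $Q_s$. Outside an event of probability $Cp^3\eta^{1/3}\le Cr^{11/60}\le C\beta$, a center in $Q_s$ stays in $Q_s$ and follows \eqref{eq:rule} for $p$ iterations of $\tau^N$. In particular, $\Psi(t)\le C\beta$ for $t\le p$.

\smallskip\noindent\emph{Step 3: long times.} We claim that
\begin{equation}\label{eq:long}
\Psi(t)\le C\,\frac{t\eta}{\log q}+C\beta^{1/2}\qquad\text{for all }t\ge0 .
\end{equation}
Let $g=c_0\chi e^{2\pi ix_1}$, where $x_1$ is the affine coordinate of $Q_s$ and $\chi=(1-\dist(\cdot,Q_s)/\delta_0)_+$. Choose the constants $\delta_0$ and $c_0$ so that $g\in\G$, and so that its support lies in $Q$ and misses the other cubes. Then $\K^{Np}g=g$. Put
\[
z'=\tau^{Npk}z,\qquad D(k)=\EE|\W g(z')-\W g(z)|^2 .
\]
We first show that
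\begin{equation}\label{eq:energy}
\Psi(pk)\le C(D(k)+\beta).
\end{equation}
Observe that $\EE|\W g(\tau^uz')-\W g(\tau^uz)|^2=D(k)$ for every $u$. There are two ways in which \eqref{eq:track} can fail at $t=pk$.

Suppose that $z,z'\in Q_s$ and $v(z)\ne v(z')$. Outside an event of probability $C\beta$, both centers follow \eqref{eq:rule} for $p$ steps. The difference of their $w$ coordinates then advances by the nonzero amount $v(z)-v(z')$ at each step. The two sequences $e^{2\pi iw/p}$ are therefore orthogonal over these $p$ steps. Since $\W g=c_0e^{2\pi iw/p}+\mathcal{O}(1/p+h)$ at the centers in $Q_s$, we get
\[
\frac1p\sum_{u=0}^{p-1}|\W g(\tau^{Nu}z')-\W g(\tau^{Nu}z)|^2\ge c_0^2 .
\]

Suppose instead that $z\in Q_s$ and $z'\notin Q_s$. Let $A=\{\chi>1/2\}\setminus Q_s$, a cubical shell that $T$ fixes. If $z'\notin A$, then $|g(z)-g(z')|\ge c_0/2$. If $z'\in A$, then by Lemma~\ref{lem:trans}, outside an event of probability $C\eta^{1/3}$, the center $\tau z'$ lies in $A$ and $\tau z$ lies in the next cube. In that case $|g(\tau z)-g(\tau z')|\ge c_0/2$. Taking expectations in the two cases proves \eqref{eq:energy}.

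The measure $\nu_g$ is supported on $\frac{2\pi}{Np}\Z$, and $D(k)=2\int(1-\cos Npk\theta)\dd\nu_g^\tau$. We use the test functions
\[
\frac{1-\cos Npk\theta}{Npk}\qquad\text{and}\qquad
\dist\Big(\theta,\frac{2\pi}{Np}\Z\Big)=\frac4{\pi Np}\sum_{k\ge1\text{ odd}}\frac{1-\cos Npk\theta}{k^2}.
\]
They give $D(k)\le Cpk\eta$ and $\sum_{k\text{ odd}}D(k)/k^2\le Cp\eta$. The first bound, together with \eqref{eq:energy} and Step 2, yields
\begin{equation}\label{eq:crude}
\Psi(t)\le C(t\eta+\beta).
\end{equation}
For the second, put $k_0=\beta/(p\eta)\ge1$ and $k_1=\beta^{1/2}/(p\eta)$. Summing over odd $k\in[k_0,k_1]$, we have
\[
\sum\frac{\Psi(pk)}{k^2}\le C\Big(p\eta+\frac\beta{k_0}\Big)\le Cp\eta,\qquad\sum\frac1k\ge c\log q .
\]
So some $k\le k_1$ satisfies $\Psi(pk)\le Cpk\eta/\log q$. Divide $t$ by $pk$, use subadditivity, and bound the remainder by \eqref{eq:crude}. This proves \eqref{eq:long}.

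\smallskip\noindent\emph{Step 4: reading the address.} Call a center $z$ \emph{faithful} if both of the following hold:
\begin{enumerate}[(a)]
\item for each $s\geq1$, we have $z\in Q_0$ if and only if $\tau^sz\in Q_s$;
\item if $z\in Q_0$, then $v_s(\tau^sz)=\ell_s(y(z))$ for each label cube.
\end{enumerate}
The set $\{y_{i,j}=1\}\subset Q_0$ has complexity at most $C2^{-j}/r$. The appropriate iterate $T^s$ maps it onto the subset of $Q_s$ where the corresponding bit of $v_s$ is $1$. That subset has complexity at most $C2^{j/20}$. By Lemma~\ref{lem:trans},
\[
\PP(z\text{ is not faithful})\le C\eta^{1/3}+C\sum_{j\ge0}\big(\kappa2^{-19j/20}\big)^{1/3}\le C\kappa^{1/3}.
\]

\smallskip\noindent\emph{Step 5: counting cells.} Let $L=\lceil\kappa^{-1/2}r^{-1}\log q\rceil$ and $z_t=\tau^{Nt}z$. For $z\in Q_0$, call $t\in\{0,\dots,L-1\}$ \emph{good} if $z$ and $z_t$ are faithful and, for every $s\ge1$, statement \eqref{eq:track} holds with $\tau^sz$ in place of $z$. By Steps 3 and 4,
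\[
\PP(z\in Q_0,\ t\text{ is not good})\le C(\kappa^{1/3}+\kappa^{1/2}+\beta^{1/2})\le\tfrac12\PP(Q_0),
\]
if $\kappa$ is small and $q$ is large. Hence some center $z\in Q_0$ has at least $L/2$ good times.

At a good time, $z_t$ lies in $Q_0$ and has the same labels as $z$, hence the same address. Moreover $z_t$ determines $t$ modulo each clock prime, through $v_s(\tau^sz_t)$. The product of these primes exceeds $2^{22b}=r^{-11/10}>L$. So the centers $z_t$ at good times are distinct. But an address box has side at most $r$, so the number of centers in it is at most
\[
(r/h+1)^m\le2^m\eps_q^mq=2^m\eps_q^{-1}\log q\le2^mr^{-1}\log q .
\]
This is less than $L/2$ when $\kappa^{-1/2}>2^{m+1}$, a contradiction. Thus $\Err_q(T)>\kappa r\ge2^{-20}\kappa\eps_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) and (ii)]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound we smooth $T_Q$. Every volume-preserving map of a cube is a limit in measure of permutations of congruent subcubes by translations \cite{Halmos,BG}. By Lemma~\ref{lem:swap}, $T_Q$ is therefore a limit in measure of smooth volume-preserving diffeomorphisms $T'$ of $Q$ that equal the identity near $\partial Q$. By Lusin's theorem and preservation of volume, each iterate of $T'$ also converges in measure to that of $T_Q$.

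Replacing $T_Q$ by $T'$ inside a map $T$ changes the $k$th correlation of any $g\in\G$ by at most $\int_Qd(T'^kx,T_Q^kx)\dd x$. This bound does not depend on $T$ outside $Q$. By \eqref{eq:jackson}, the resulting change in $\Err_q$ tends to zero. So Proposition~\ref{prop:local} holds with a smooth $T'$ in place of $T_Q$ and with the constant $c_Q/2$. Extending $T'$ by the identity proves (i).

For (ii), take disjoint cubes $Q^{(i)}$ shrinking to a point. Choose large $q_i$ with $\gamma_{q_i}\le c_{Q^{(i)}}/i$. Let $T$ act on $Q^{(i)}$ as the diffeomorphism constructed for $q_i$, and as the identity elsewhere. Then $T$ is a volume-preserving homeomorphism, and $\Err_{q_i}(T)\ge\frac i2\gamma_{q_i}\eps_{q_i}$.
\end{proof}

\subsection{Maps with a fixed Lipschitz bound}
Here we display the address one digit at a time. We use the scale invariance of the Lipschitz constant, as in self-similar mixing flows \cite{ACM}.

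\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Choose $r=2^{-J}$ with $\frac12q^{-1/(m+1)}<r\le q^{-1/(m+1)}$. Put $\alpha=2^{-m-2}r$, and let $\delta\asymp J^{-3}$ be a power of $2$. Write points of the unit cube as $\sum_{j\ge1}x^{(j)}2^{-j}$, with digits $x^{(j)}\in\{0,1\}^m$.

\smallskip\noindent\emph{Step 1: the map.} Let $\Theta$ be given by Lemma~\ref{lem:swap}, with $k=4$, for the exchange of the first two digits. Let $\Theta_l$ act as a rescaled copy of $\Theta$ on every dyadic cube of side $2^{1-l}$. It exchanges digits $l$ and $l+1$ outside an exceptional set of volume at most $C\delta$. Its generating fields still have Lipschitz constants at most $C/\delta$. Define
\[
\Phi_1=\mathrm{id},\qquad\Phi_j=\Theta_1\circ\dots\circ\Theta_{j-1}\circ\Phi_{j-1}\quad(2\le j\le2J+1).
\]
Let $\Gamma_j$ be the set of points that avoid the exceptional sets of all the exchanges in $\Phi_j$. These sets decrease with $j$, and their complements have volume at most $CJ^2\delta=\mathcal{O}(1/J)$. Up to boundaries, $\Gamma_j$ is a union of dyadic cubes of side $2^{-j}\delta$. The map $\Phi_j$ translates each of these onto a dyadic cube, and on $\Gamma_j$ the first digit of $\Phi_jx$ is $x^{(j)}$. In particular, $\Gamma_J$ is a union of dyadic cubes of side $2^{-2J}$, which we call \emph{small cubes}.

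Fix a smooth divergence-free field, compactly supported in the open unit cube, that rotates a central cylinder at unit angular speed in the $(x_1,x_2)$-plane. Let $R$ act on each small cube as a rescaled copy of its time-$\alpha$ map, and as the identity elsewhere.

Now perform in order the identity, $\Phi_{2J+1}$, $\Phi_{2J+1}^{-1}$ and $R$. Subdivide the flows in time to obtain a list $\Lambda_0,\dots,\Lambda_{N-1}$ of $N\le CJ^5$ maps with $\Lip\Lambda_k^{\pm1}\le2$. Let $k_j\ge1$ be the number of steps after which $\Phi_j$ has been performed. Put $Q_k=[0,1/N)^m+(k/N,0,\dots,0)$ for $0\le k<N$. Let $T$ apply a rescaled copy of $\Lambda_k$ on each $Q_k$, and then translate the whole torus by $(1/N,0,\dots,0)$.

The map $T$ is a smooth volume-preserving diffeomorphism with $\Lip T^{\pm1}\le2$. In local coordinates, $T^N$ equals $R$ on $Q_0$ and $\Phi_jR\Phi_j^{-1}$ on $Q_{k_j}$.

Let $V=N^{-m}$ be the volume of $Q_0$. Suppose that $\Err(T,\tau)\le\eta:=rJ^{-A}$, where $A$ is a large constant. Every error term of the form $J^C(\eta/r)^{1/3}$ below is then $o(V)$, and $h\le\eta$.

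\smallskip\noindent\emph{Step 2: the address persists.} For $j\le J$ and $e\in\{0,1\}^m$, let $B_{j,e}$ be the subset of $Q_{k_j}$ with first digit $e$. The set $\{x\in\Gamma_J:x^{(j)}=e\}\subset Q_0$ has complexity at most $C/(r\delta)$, and $T^{k_j}$ maps it into $B_{j,e}$. Also $\PP(Q_0\setminus\Gamma_J)\le CV/J+Ch/(r\delta)=o(V)$. By Lemma~\ref{lem:trans}, outside an event of probability $o(V)$, a center $z\in Q_0$ satisfies $\tau^{k_j}z\in B_{j,z^{(j)}}$ for all $j\le J$.

The map $T^N$ preserves $Q_0$. It also preserves every $B_{j,e}$, because $R$ moves points only within small cubes, and $\Phi_j$ takes each small cube into a single $B_{j,e}$. Apply Lemma~\ref{lem:trans} to these sets at lag $Nt$. Uniformly in $0\le t<1/\alpha$, we obtain
\begin{equation}\label{eq:persist}
\PP\big(z\in Q_0,\text{ and $\tau^{Nt}z$ is not a point of $Q_0$ with the same first $J$ digits}\big)=o(V).
\end{equation}

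\smallskip\noindent\emph{Step 3: many cycles are long.} Let $f_0$ equal $1$ on the half $x_1<1/2$ of the unit cube and $-1$ on the other half. Let $F_0$ be the function that equals a rescaled copy of $f_0$ on each dyadic cube of side $2^{-2J}$. It agrees with $f_0\circ\Phi_{2J+1}$ on $\Gamma_{2J+1}$.

Let $u=e^{i\vartheta}$ on the rotating cylinders, where $\vartheta$ is the polar angle, and let $u=0$ elsewhere. Then $u\circ R=e^{i\alpha}u$, and $|\langle F_0,u\rangle|\ge c_1\|u\|$ for a constant $c_1>0$. Fix a smooth compactly supported $f$ with $\|f-f_0\|\le c_1/4$. For large $J$, the spectral measure of $f\circ\Phi_{2J+1}$ under $R$ has an atom of mass at least $c_1^2/4$ at $\alpha$.

Let $k=k_{2J+1}$. Let $g\in\G$ be a copy of $cf/N$ on $Q_k$, extended by zero. The function
\[
\varphi(\theta)=N^{-1}\big(\alpha/2-\dist(N\theta,\alpha+2\pi\Z)\big)_+
\]
lies in $\F$, and $\int\varphi\dd\nu_g\ge c\alpha V/N^3$. For large $A$, the same bound therefore holds for $\nu_g^\tau$, with $c/2$ in place of $c$.

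Let $Z$ be the $\tau$-invariant set of centers whose $\tau^N$-cycles are longer than $1/\alpha$. The other cycles of $\tau^N$ have no eigenfrequency in $(0,3\alpha/2]$, so they contribute nothing to $\int\varphi\dd\nu_g^\tau$. Since $\varphi\le\alpha/N$ and $|\W g|\le C/N$, we conclude that $\PP(Z\cap Q_k)\ge cV$. Lemma~\ref{lem:trans}, applied to $Q_0=T^{-k}Q_k$, then gives $\PP(Z\cap Q_0)\ge cV/2$.

\smallskip\noindent\emph{Step 4: counting cells.} By \eqref{eq:persist} and Step 3, there is $z\in Z\cap Q_0$ such that at least half of the centers $\tau^{Nt}z$, $0\le t<1/\alpha$, lie in one cube of side $r/N$. These centers are distinct, so there are at least $2^{m+1}/r$ of them. But that cube contains at most $2^mr^mq\le2^m/r$ centers. This contradiction shows that $\Err_q(T)>rJ^{-A}$.
\end{proof}

\section{Conclusions \& future work}\label{sec:concl}
On $\T^m$, $m\ge2$, the best permutation of $q$ cubes approximates the spectral measures of Lipschitz observables with worst-case error of exact order $(\log q/q)^{1/(m+1)}$. Equivalently, accuracy $\eps$ requires on the order of $\eps^{-(m+1)}\log(1/\eps)$ cells. The upper bound extends to singular measures and to noninvertible maps. It uses exact orbit segments, and so it needs more information than the one-step images of the cells.

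Two questions remain. For maps with a fixed Lipschitz bound we have found the exponent, but not the power of the logarithm. We also do not know whether uniform bounds on higher derivatives allow a better exponent.

\end{document}
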